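\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\SU}{\Sigma^{U}}
\newcommand{\SO}{\Sigma^{O}}
\newcommand{\D}{\mathbb D}

\title{The eigenvalue region of unistochastic matrices\\
in order three and in large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix is unistochastic if its entries are the squared moduli of the entries of a
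unitary matrix. Every eigenvalue \(\lambda\) of such a matrix of order \(N\) lies within
\(C(1-|\lambda|)\) of a root of unity of order at most \(2N\), where \(C\) is an absolute
constant. The points of the unit disk that are not eigenvalues have area comparable to
\(N^{-2}\log N\). The same holds for orthostochastic matrices. For the proof we join the
coordinates of an eigenvector by weighted segments. Unitarity keeps the winding numbers
of this system close to integers, and an isoperimetric inequality follows. In order
three the region is the union of a deltoid and the interval \([-1,1]\), as conjectured
by \.Zyczkowski, Ku\'s, S\l omczy\'nski and Sommers.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \(N\times N\) matrix \(B\) is unistochastic if \(B_{jl}=|U_{jl}|^2\) for a unitary
matrix \(U\). It is orthostochastic if \(U\) can be chosen real. The rows and columns of
\(U\) are unit vectors, so \(B\) is doubly stochastic. We write \(P_k\) for the cyclic
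shift on \(k\) coordinates, \((P_kv)_j=v_{j+1}\), with indices modulo \(k\).

In order three, the doubly stochastic matrix \((I+P_3)/2\) has the eigenvalue
\(e^{i\pi/3}/2\). It is not unistochastic. Any two of its rows share exactly one nonzero
position, and no choice of phases makes them orthogonal. On the other hand,
\((2I+2P_3-P_3^2)/3\) is orthogonal. Squaring its entries gives \((4I+4P_3+P_3^2)/9\),
with the eigenvalue \(e^{i\pi/3}/3\). Is \(1/3\) the largest modulus that unitarity
allows on this ray? And how close to the unit circle can the eigenvalues come as the
order grows?

Let \(\SU_N\) and \(\SO_N\) be the sets of all eigenvalues of unistochastic and of
orthostochastic matrices of order \(N\). Both lie in the closed unit disk \(\D\). For
\(k\ge2\), define
\[
 h_k(\phi)=\frac{(k-1)e^{i\phi}+e^{-i(k-1)\phi}}{k},
 \qquad
 H_k=\{t\,h_k(\phi):0\le t\le1,\ \phi\in\mathbb R\}.
\]
Thus \(H_2=[-1,1]\), and for \(k\ge3\) the set \(H_k\) is bounded by the hypocycloid with
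cusps at the \(k\)th roots of unity. \.Zyczkowski, Ku\'s, S\l omczy\'nski and Sommers
raised the problem of describing \(\SU_N\) and \(\SO_N\) \cite[Section~IV.C]{zkss}. They
realised the curves \(h_k\) by circulant matrices and conjectured that both regions equal
\(H_2\cup H_3\) in order three. In order four they found an arc of eigenvalues from \(i\)
to \(e^{2\pi i/3}\) that leaves the hypocycloids.

We prove their conjecture, and we find the size of the gap between either region and the
unit circle for large \(N\). The roots of unity of order at most \(n\) cut the circle into
closed arcs, which we call the Farey arcs of order \(n\). We write \(|J|\) for the length
of an arc \(J\) and \(|F|\) for the area of a plane set \(F\). Throughout, \(c\) and \(C\)
denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{thm:large}
Let \(N\ge6\), and let \(n\) be the largest odd integer with \(n\le N/2\).
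\begin{enumerate}
\item[(a)] For every \(\lambda\in\SU_N\) there is a root of unity \(\omega\) of order at
most \(2N\) such that \(|\lambda-\omega|\le C(1-|\lambda|)\).
\item[(b)] If \(e^{i\theta}\) lies on a Farey arc \(J\) of order \(n\), then
\(re^{i\theta}\in\SO_N\) whenever \(0\le r\le1-3|J|\).
\item[(c)] The omitted areas satisfy
\[
 c\,\frac{\log N}{N^2}\le|\D\setminus\SU_N|\le|\D\setminus\SO_N|
 \le C\,\frac{\log N}{N^2}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:three}
In order three, \(\SU_3=\SO_3=[-1,1]\cup H_3\).
\end{theorem}

Corollary~\ref{cor:typical} shows that in most directions the gap is comparable to
\(N^{-2}\). The logarithm in (c) comes from the longer arcs next to roots of low order.
We do not determine the exact boundary for \(N\ge4\), or a limiting constant in (c).

Rajchel-Mieldzio\'c, Korzekwa, Pucha\l a and \.Zyczkowski proved that the spectrum lies
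in \(H_N\) when the unitary matrix is circulant \cite{rkpz}. This covers the circulant
case of the inclusion \(\SU_3\subseteq H_2\cup H_3\). Nechita, Ouyang and Szczepanek
refer to the general hypocycloid bound as a conjecture \cite{nos}. To our knowledge, the
only outer bounds available for all of \(\SU_N\) have been those for stochastic matrices,
whose region was found by Karpelevi\v c \cite{karp}, and for doubly stochastic matrices.
Both of these regions contain the polygons spanned by the \(k\)th roots of unity for
\(k\le N\) \cite{pm}. Section~\ref{sec:compare} shows that the polygons omit area at most
\(CN^{-3}\log N\), and that \(H_2,\ldots,H_N\) omit area at least \(cN^{-5/3}\). So
neither family has the right order of magnitude.

The outer bound rests on the following observation. Place the states on a circle, and
add the angles of all steps \(j\to l\) with weights \(B_{jl}\). For a permutation matrix
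the total is a multiple of \(2\pi\), because the steps form closed cycles. An average of
permutation matrices loses this property. Lemma~\ref{lem:winding} shows that a
unistochastic matrix keeps it, up to an error that is cubic in the angles and has no
other dependence on \(N\). The integer comes from the determinant of a multiplicative
commutator, as in the work of Exel and Loring \cite{el,exel}. It is also a finite
counterpart of Kitaev's flow of a unitary matrix \cite[Appendix~C.1]{kitaev}.

We apply the lemma to the directions in which the coordinates of an eigenvector are seen
from a point \(z\), and then integrate over \(z\). Such phases, their commutators in the
Schatten \(3\)-norm, and the integration over the centre are familiar from the index
theory of the quantum Hall effect \cite{ass,bes}. Here they give an integer-valued
function on the plane whose integral is close to \(|\Im\lambda^q|/2\). We bound that
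integral by the square of a length, in the manner of the isoperimetric inequality for
winding numbers \cite{bp}. The eigenvector equation removes the length of the steps from
this bound and leaves only a multiple of \(|1-\lambda^q|\).

\section{Circulants and pairs of cycles}\label{sec:realise}

\subsection{Realising the hypocycloids}\label{sec:circulant}

We recall the circulant construction of \cite{zkss} in a real form. Let \(n\ge3\) be odd,
let \(\zeta=e^{2\pi i/n}\), and let \(f_k\) be the unit vector with coordinates
\(\zeta^{jk}/\sqrt n\). The matrix
\[
 O=\sum_{|k|\le(n-1)/2}e^{ik\phi}f_kf_k^*
\]
is unitary and circulant. It is real, since the terms for \(k\) and \(-k\) are conjugate.
The matrix \(B\) of its squared entries is circulant, so \(f_1\) is an eigenvector of
\(B\). With \(Z=\diag(\zeta^j)\), the eigenvalue is
\(f_1^*Bf_1=\tr(Z^*OZO^*)/n\). Now \(Zf_k=f_{k+1}\), with indices modulo \(n\). Hence
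\(Z^*OZO^*\) multiplies \(f_k\) by \(e^{i\phi}\), except for \(k=(n-1)/2\), where the
factor is \(e^{-i(n-1)\phi}\). This gives \(h_n(\phi)\in\SO_n\).

Since \(h_n(\phi)=e^{i\phi}(n-1+e^{-in\phi})/n\), the curve winds once around the origin.
It therefore meets every ray from the origin, at a point of modulus at least \(1-2/n\).

\subsection{Joining two cycles}

Start from \(P_a\oplus P_b\). The last rows and first columns of the two cycles form an
identity submatrix of order two. Replace it by
\[
 T(t)=\begin{pmatrix}1-t&t\\ t&1-t\end{pmatrix},\qquad 0\le t\le1 .
\]
The result is orthostochastic, because \(T(t)\) consists of the squared entries of a
rotation. For \(a=3\) and \(b=1\) this is the family behind the arc in \cite{zkss}.

The vector \((x,\lambda x,\ldots,\lambda^{a-1}x,\,y,\lambda y,\ldots,\lambda^{b-1}y)^\top\)
satisfies the eigenvector equation in each unchanged row. The two remaining equations
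have a solution \((x,y)\ne0\) exactly when
\((\lambda^a-1+t)(\lambda^b-1+t)=t^2\). For \(|\lambda|<1\) and \(t>0\) this reads
\begin{equation}\label{eq:two}
 \frac1{1-\lambda^a}+\frac1{1-\lambda^b}=\frac1t .
\end{equation}
Each term on the left has real part greater than \(1/2\). So \(\lambda\in\SO_{a+b}\) as
soon as the left side is real. Adding an identity block shows that
\(\SO_k\subseteq\SO_n\) for \(k\le n\).

We use two standard facts about Farey fractions \cite[Chapter~III]{hw}. If the endpoints
of a Farey arc \(J\) of order \(n\) have orders \(q\le s\), then \(|J|=2\pi/(qs)\) with
\(q\) and \(s\) coprime, and \(q+s>n\).

\begin{lemma}\label{lem:ray}
Let \(n\ge3\) be odd, and let \(e^{i\theta}\) lie on a Farey arc \(J\) of order \(n\).
Then \(re^{i\theta}\in\SO_n\) for some \(r>0\) with \(r\ge1-3|J|\).
\end{lemma}

\begin{proof}
Let \(q\le s\) be the orders of the endpoints. If \(q\le5\), then \(|J|>1/n\) and the
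curve \(h_n\) supplies the point. The endpoints themselves are eigenvalues of cyclic
shifts. So assume that \(q\ge6\) and that \(e^{i\theta}\) is an interior point of \(J\).
After conjugating if necessary, we have
\[
 \theta=\frac{2\pi p}q+\delta=\frac{2\pi p'}s-\delta',
 \qquad \delta,\delta'>0,\qquad \delta+\delta'=\frac{2\pi}{qs},
\]
with integers \(p,p'\). Let \(a\) be the largest multiple of \(q\) below \(s\), and let
\(b=s-a\). Then \(1\le b\le a\) and \(a\ge s/2\). Put \(\alpha=a\delta\) and
\(\beta=a\delta+s\delta'\). Modulo \(2\pi\) we have \(a\theta\equiv\alpha\) and
\(b\theta\equiv-\beta\), and \(0<\alpha<\beta<2\pi/q\le\pi/3\).

Take \(\lambda=e^{-x+i\theta}\) with \(x>0\). The imaginary part of the left side of
\eqref{eq:two} is
\[
 \frac{\sin\alpha}{2(\cosh ax-\cos\alpha)}-\frac{\sin\beta}{2(\cosh bx-\cos\beta)} .
\]
We therefore need a positive zero of
\(g(x)=\sin\beta\,(\cosh ax-\cos\alpha)-\sin\alpha\,(\cosh bx-\cos\beta)\).
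With \(\kappa=\sin\frac{\beta-\alpha}2>0\),
\[
 g(0)=-4\kappa\sin\tfrac\alpha2\sin\tfrac\beta2\in[-\kappa\alpha\beta,0),
 \qquad
 \sin\beta-\sin\alpha=2\kappa\cos\tfrac{\alpha+\beta}2\ge\kappa .
\]
Since \(b\le a\), it follows that
\[
 g(x)\ge g(0)+(\sin\beta-\sin\alpha)(\cosh ax-1)
     \ge\kappa\big(\tfrac12a^2x^2-\alpha\beta\big).
\]
So \(g\) has a zero with
\(0<x\le\sqrt{2\alpha\beta}/a\le2\sqrt2\,|J|\). At this zero
\(\lambda\in\SO_s\subseteq\SO_n\) and \(|\lambda|\ge1-x\ge1-3|J|\).
\end{proof}

\subsection{The areas omitted by polygons and by hypocycloids}\label{sec:compare}

At most \(2q\) Farey arcs have an endpoint of order \(q\). If \(q\) is the smaller of the
two orders, the larger exceeds \(n/2\) and \(|J|\le4\pi/(qn)\). Summing over the arcs of
order \(n\ge2\) gives
\begin{equation}\label{eq:farey}
 \sum_J|J|^2\le\sum_{q=1}^n2q\Big(\frac{4\pi}{qn}\Big)^2\le C\,\frac{\log n}{n^2}.
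\end{equation}

The rest of this subsection justifies the comparisons in the introduction. Take \(N\ge6\)
and an arc \(J\) of order \(N\), with an endpoint of order \(s>N/2\). At angular distance
\(\delta\le|J|\) from that endpoint, the side of the regular \(s\)-gon has modulus
\((\cos\delta+\tan(\pi/s)\sin\delta)^{-1}\ge1-C|J|/N\). By \eqref{eq:farey}, the polygons
omit area at most \(CN^{-3}\log N\).

For the hypocycloids, let \(k\ge3\) and write \(h_k(\phi)=re^{i\theta}\). Choose
\(\psi\in[-\pi,\pi]\) congruent to \(k\phi\) modulo \(2\pi\). Then \(k\theta\) is congruent
to \(\psi+k\Arg(k-1+e^{-i\psi})\). This function of \(\psi\) vanishes at \(0\), and its
derivative is
\[
 \frac{(k-1)(k-2)(1-\cos\psi)}{|k-1+e^{-i\psi}|^2}\in[0,\psi^2].
\]
Hence \(\dist(k\theta,2\pi\mathbb Z)\le|\psi|^3\). Also
\(1-r^2=2(k-1)(1-\cos\psi)/k^2\), so
\[
 1-r\ge\frac ck\,\dist(k\theta,2\pi\mathbb Z)^{2/3}.
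\]
Outside a set of angles of measure at most \(2\), the distance is at least \(1/N\) for
every \(k\le N\). Thus \(H_2\cup\dots\cup H_N\) omits area at least \(cN^{-5/3}\).

\section{The total angle of a unistochastic matrix}\label{sec:winding}

We allow different positions on the circle for the rows and for the columns. This will
let us compare an eigenvector \(v\) with \(\lambda v\).

\begin{lemma}\label{lem:winding}
Let \(B\) be unistochastic of order \(N\), and let \(u_j,u'_j\) be complex numbers of
modulus one for \(1\le j\le N\). Choose \(\vartheta_{jl}\in[-\pi,\pi]\) and
\(\Phi\in\mathbb R\) with
\[
 e^{i\vartheta_{jl}}=u_l/u'_j,\qquad e^{i\Phi}=\prod_j u_j/u'_j .
\]
Then
\[
 \dist\Big(\Phi-\sum_{j,l}B_{jl}\vartheta_{jl},\ 2\pi\mathbb Z\Big)
 \le C\sum_{j,l}B_{jl}|\vartheta_{jl}|^3 .
\]
\end{lemma}

\begin{proof}
Write \(B_{jl}=|U_{jl}|^2\), \(D=\diag(u_j)\) and \(D'=\diag(u'_j)\). The matrix
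\(W=D'^*UDU^*\) is unitary. Let its eigenvalues be \(e^{i\tau_k}\), with
\(|\tau_k|\le\pi\). Its determinant is \(e^{i\Phi}\) and its trace is
\(\sum B_{jl}e^{i\vartheta_{jl}}\). Hence
\[
 \sum_k\tau_k\equiv\Phi\pmod{2\pi},\qquad
 \sum_k\sin\tau_k=\sum_{j,l}B_{jl}\sin\vartheta_{jl}.
\]
Since \(|\tau-\sin\tau|\le|\tau|^3/6\), it is enough to prove
\(\sum|\tau_k|^3\le C\sum B_{jl}|\vartheta_{jl}|^3\).

Put \(X=UD-D'U=D'(W-I)U\). Its singular values are
\(s_k=|e^{i\tau_k}-1|\ge2|\tau_k|/\pi\). Its entries are
\(X_{jl}=U_{jl}(u_l-u'_j)\), so \(|X_{jl}|^2\le B_{jl}\vartheta_{jl}^2\). We show that
singular values much larger than \(t\) can only come from angles of size at least \(t\).

For \(0<t\le1\), cut the circle into \(\lfloor2\pi/t\rfloor\ge6\) equal half-open arcs.
Their length lies between \(t\) and \(2t\). Number them cyclically, and let \(z_a\) be the
midpoint of arc \(a\). Let \(E_a\) and \(E'_a\) be the coordinate projections onto the
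indices \(j\) for which \(u_j\) and \(u'_j\), respectively, lie on arc \(a\). Split
\(X=X_0+X_1\), where
\[
 X_0=\sum_{d=-1}^1\sum_aE'_aXE_{a+d}.
\]
We can write \(X=U(D-z_aI)-(D'-z_aI)U\). For \(|d|\le1\) this bounds the operator norm of
\(E'_aXE_{a+d}\) by \(3t+t\). For fixed \(d\), these blocks use disjoint sets of rows and
disjoint sets of columns. Hence \(X_0\) has operator norm at most \(12t\).

The nonzero entries of \(X_1\) are entries of \(X\) with \(|\vartheta_{jl}|\ge t\). By
Weyl's inequality, \(X\) has no more singular values above \(13t\) than \(X_1\) has above
\(t\). The squared singular values of \(X_1\) sum to \(\sum|(X_1)_{jl}|^2\), so
\[
 t^2\,\#\{k:s_k>13t\}\le\sum_{|\vartheta_{jl}|\ge t}B_{jl}\vartheta_{jl}^2 .
\]
All \(s_k\) are at most \(2\). Integration in \(t\) now gives
\[
 \sum_ks_k^3=3\cdot13^3\int_0^1t^2\,\#\{k:s_k>13t\}\,dt
 \le3\cdot13^3\sum_{j,l}B_{jl}|\vartheta_{jl}|^3 .\qedhere
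\]
\end{proof}

\begin{example}[Half a turn]\label{ex:half}
Take \(u_j=u'_j=e^{2\pi ij/N}\) with \(N\ge3\), and \(\Phi=0\). The total angle
\(\sum B_{jl}\vartheta_{jl}\) is \(0\) for \(B=I\) and \(2\pi\) for \(B=P_N\). For the
doubly stochastic matrix \((I+P_N)/2\) it is \(\pi\), while the cubic sum is only
\(4\pi^3/N^2\). Thus the lemma has no counterpart for doubly stochastic matrices.
\end{example}

\section{Angles subtended by segments}\label{sec:segments}

For \(z\) off the segment from \(a\) to \(b\), the signed angle under which the segment is
seen from \(z\) is
\[
 \vartheta(a,b;z)=\Arg\frac{b-z}{a-z}=\Im\int_a^b\frac{dw}{w-z}.
\]
Its modulus is less than \(\pi\). In this section and the next, integrals over plane sets
are taken in \(z\) with respect to area, and we ignore sets of area zero.

\subsection{A single segment}

The angle is \(O(1/|z|)\) at infinity, so its cube is integrable. Translation, rotation
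and scaling give
\begin{equation}\label{eq:cube}
 \int_{\mathbb C}|\vartheta(a,b;z)|^3=C|b-a|^2 .
\end{equation}
If \(\Delta\) is a disk centred at \(0\) and \(w\in\Delta\), integration over circles gives
\(\int_\Delta(w-z)^{-1}=\pi\bar w\). Hence, for \(a,b\in\Delta\),
\begin{equation}\label{eq:disk}
 \int_\Delta\vartheta(a,b;z)=\pi\,\Im\int_a^b\bar w\,dw=\pi\,\Im(\bar ab).
\end{equation}
For a measurable set \(F\) of finite area, the inequality of Ahlfors and Beurling
\cite{ab} states that \(|\int_F(w-z)^{-1}|\le\sqrt{\pi|F|}\). Indeed, after a rigid motion
we need to bound \(\int_F\Re(1/z)\). The sets \(\{\Re(1/z)>t\}\), \(t>0\), are disks with
\(0\) on their boundary. The one with area \(|F|\) maximises the integral, and gives
\(\pi\) times its radius. Integrating along the segment, we get
\begin{equation}\label{eq:ab}
 \Big|\int_F\vartheta(a,b;z)\Big|\le|b-a|\sqrt{\pi|F|}.
\end{equation}

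\subsection{Balanced systems of segments}

Consider finitely many segments from \(a_\nu\) to \(b_\nu\), with weights \(p_\nu\ge0\).
Call the system balanced if, at every starting point \(a\), the sum of
\(p_\nu(b_\nu-a_\nu)\) over the segments with \(a_\nu=a\) is zero. For such a system we can
replace the lengths in \eqref{eq:ab} by a bound that involves only their squares. We have
to include a small exceptional set in \(F\).

The tool is the Beurling transform
\[
 \mathcal Sf(z)=-\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb C}\frac{f(w)}{(z-w)^2}\,dA(w).
\]
It is an isometry of \(L^2(\mathbb C)\) and satisfies
\(\int g\,\mathcal Sf=\int f\,\mathcal Sg\) for \(f,g\in L^2\). It sends the indicator
function of the disk \(|z-a|<r\) to the function that is \(0\) inside the disk and
\(-r^2/(z-a)^2\) outside \cite[Chapter~4]{aim}.

\begin{lemma}\label{lem:balanced}
For a balanced system, put
\[
 \Theta(z)=\sum_\nu p_\nu\vartheta(a_\nu,b_\nu;z),\qquad
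 \varepsilon=\sum_\nu p_\nu|b_\nu-a_\nu|^2 .
\]
There is a bounded open set \(\Omega\) with \(|\Omega|\le C\varepsilon\) such that every
bounded measurable set \(F\supseteq\Omega\) satisfies
\[
 \Big|\int_F\Theta\Big|\le C\sqrt{\varepsilon|F|}+C\varepsilon .
\]
\end{lemma}

\begin{proof}
Take one segment with \(\xi=b-a\ne0\). Let \(f_{a,b}\) equal \(\xi^2/(8|\xi|^2)\) on the
disk \(|z-a|<2|\xi|\) and vanish elsewhere. Then \(\|f_{a,b}\|_1=\pi|\xi|^2/2\). Consider
\[
 \vartheta(a,b;z)-\Im\frac{\xi}{a-z}-\Im\,\mathcal Sf_{a,b}(z).
\]
Inside the disk its modulus is at most \(\pi+|\xi|/|z-a|\). Outside, it equals
\(\Im(\log(1+w)-w+w^2/2)\) with \(w=\xi/(a-z)\), and its modulus is at most
\(|\xi|^3/|z-a|^3\). So its \(L^1\) norm is at most \(C|\xi|^2\). When we add these
expressions with the weights \(p_\nu\), the terms \(\xi/(a-z)\) cancel because the system
is balanced. We obtain
\begin{equation}\label{eq:beurling}
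 \|\Theta-\Im\,\mathcal Sf\|_1\le C\varepsilon,\qquad \|f\|_1\le\pi\varepsilon/2,
\end{equation}
where \(f=\sum p_\nu f_{a_\nu,b_\nu}\) is bounded and has compact support.

Take the Calder\'on--Zygmund decomposition of \(f\) at height one
\cite[Chapters~I and~II]{stein}. It uses the maximal dyadic squares \(Q\) on which the
mean of \(|f|\) exceeds one, and gives \(f=g+\sum_Qf_Q\), with convergence in \(L^2\). Each
\(f_Q\) is supported on \(Q\) and has integral zero, and
\[
 |g|\le4,\qquad \|g\|_1\le\|f\|_1,\qquad
 \sum_Q|Q|\le\|f\|_1,\qquad \sum_Q\|f_Q\|_1\le2\|f\|_1 .
\]
Let \(Q\) have centre \(z_Q\) and side \(\ell_Q\). Let \(Q^*\) be the disk
\(|z-z_Q|<2\ell_Q\), and put \(\Omega=\bigcup Q^*\). Then \(|\Omega|\le C\varepsilon\). The
set \(\Omega\) is bounded, since the squares have bounded size and meet the support of
\(f\).

By the Cauchy--Schwarz inequality,
\(|\int_F\mathcal Sg|\le\|g\|_2\sqrt{|F|}\le C\sqrt{\varepsilon|F|}\). For each square,
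\(F\) contains \(Q^*\), and
\[
 \int_{Q^*}\mathcal Sf_Q=\int_Qf_Q\,\mathcal S\mathbf 1_{Q^*}=0 .
\]
Outside \(Q^*\) we can subtract \((z-z_Q)^{-2}\) from the kernel, since \(\int f_Q=0\). This
gives \(|\mathcal Sf_Q(z)|\le C\ell_Q\|f_Q\|_1/|z-z_Q|^3\), and hence
\(|\int_F\mathcal Sf_Q|\le C\|f_Q\|_1\). Sum over \(Q\) and use \eqref{eq:beurling}.
\end{proof}

\section{An isoperimetric inequality for eigenvalues}\label{sec:iso}

Let \(Bv=\lambda v\), with \(B\) doubly stochastic and \(\sum|v_j|^2=1\). Join
\(\lambda v_j\) to \(v_l\) by a segment of weight \(B_{jl}\). The eigenvector equation says
that this system is balanced. Expanding the square and using the row and column sums, we
also get its weighted sum of squared lengths. Thus
\begin{equation}\label{eq:energy}
 \sum_lB_{jl}(v_l-\lambda v_j)=0,\qquad
 \sum_{j,l}B_{jl}|v_l-\lambda v_j|^2=1-|\lambda|^2 .
\end{equation}
Multiplying the system by \(\lambda^{q-1},\ldots,\lambda,1\) gives \(q\) copies that lead
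from \(\lambda^qv\) to \(v\). We compare them with the \(N\) direct segments from
\(\lambda^qv_j\) to \(v_j\).

\begin{lemma}\label{lem:iso}
Let \(\lambda\in\SU_N\), and let \(\mu=\lambda^q\) for a positive integer \(q\). Then
\begin{equation}\label{eq:iso}
 \sqrt{|\Im\mu|}\le\sqrt{\frac N{2\pi}}\;|1-\mu|+C\sqrt{1-|\mu|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The region is closed under conjugation, so we may assume \(\Im\mu<0\). Take a
unistochastic \(B\) and a unit vector \(v\) with \(Bv=\lambda v\). Put
\(\varepsilon=1-|\mu|^2\) and
\[
 \Theta(z)=\sum_{k=0}^{q-1}\sum_{j,l}B_{jl}\,\vartheta(\lambda^{k+1}v_j,\lambda^kv_l;z),
 \qquad
 L(z)=\sum_j\vartheta(\mu v_j,v_j;z).
\]
By \eqref{eq:energy}, the segments in \(\Theta\) form a balanced system whose weighted sum
of squared lengths is \(\sum_{k<q}|\lambda|^{2k}(1-|\lambda|^2)=\varepsilon\). Let
\(\Omega\) be the set from Lemma~\ref{lem:balanced}. Let \(\Delta\) be a disk centred at
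\(0\) that contains \(\Omega\) and \(\D\).

Fix \(z\) off the segments. For each \(k\), apply Lemma~\ref{lem:winding} to
\[
 u_l=\frac{\lambda^kv_l-z}{|\lambda^kv_l-z|},\qquad
 u'_j=\frac{\lambda^{k+1}v_j-z}{|\lambda^{k+1}v_j-z|}.
\]
The product of the \(q\) numbers \(e^{i\Phi}\) telescopes to \(e^{iL(z)}\). So the distance
from \(L(z)-\Theta(z)\) to \(2\pi\mathbb Z\) is at most the sum of the \(q\) cubic errors.
Let \(m(z)\) be the integer nearest to \((L(z)-\Theta(z))/(2\pi)\), taking the smaller one
in a tie. The function \(m\) is bounded and measurable, and \eqref{eq:cube} gives
\begin{equation}\label{eq:integer}
 \|L-\Theta-2\pi m\|_1\le C\varepsilon .
\end{equation}

We first integrate over \(\Delta\). By \eqref{eq:disk}, the integral of \(L\) is
\(\pi\Im\bar\mu=\pi|\Im\mu|\). The integral of \(\Theta\) is zero, because
\[
 \sum_{j,l}B_{jl}\,\overline{\lambda^{k+1}v_j}\,\lambda^kv_l
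 =|\lambda|^{2k}\,\bar\lambda\,v^*Bv=|\lambda|^{2k+2}
\]
is real. Therefore
\begin{equation}\label{eq:lower}
 \tfrac12|\Im\mu|\le\int_\Delta m+C\varepsilon .
\end{equation}

Next we integrate over a measurable set \(F\) with \(\Omega\subseteq F\subseteq\Delta\).
The segments in \(L\) have total length \(|1-\mu|\sum|v_j|\le\sqrt N\,|1-\mu|\). Combining
\eqref{eq:ab}, Lemma~\ref{lem:balanced} and \eqref{eq:integer}, we find
\begin{equation}\label{eq:upper}
 \Big|\int_Fm\Big|\le K\sqrt{|F|}+C\varepsilon,
 \qquad
 K=\sqrt{\frac N{4\pi}}\;|1-\mu|+C\sqrt\varepsilon .
\end{equation}

Let \(G=\{z\in\Delta\setminus\Omega:m(z)>0\}\) and \(M=\int_Gm\). Since \(m\) takes integer
values, \(|G|\le M\). Apply \eqref{eq:upper} to \(G\cup\Omega\) and to \(\Omega\), and use
\(|\Omega|\le C\varepsilon\). For an absolute constant \(C_1\ge1\), this gives
\[
 \Big|\int_\Omega m\Big|\le C_1(K\sqrt\varepsilon+\varepsilon),\qquad
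 M\le K\sqrt M+C_1(K\sqrt\varepsilon+\varepsilon).
\]
If \(\sqrt M=K+t\) with \(t>0\), the second inequality becomes
\(Kt+t^2\le C_1(K\sqrt\varepsilon+\varepsilon)\), which forces
\(t\le C_1\sqrt\varepsilon\). So in every case \(\sqrt M\le K+C_1\sqrt\varepsilon\).
Finally, \(m\le0\) on \(\Delta\setminus(G\cup\Omega)\). Thus \eqref{eq:lower} yields
\[
 \tfrac12|\Im\mu|\le M+\Big|\int_\Omega m\Big|+C\varepsilon
 \le(K+C\sqrt\varepsilon)^2 .
\]
Taking square roots proves \eqref{eq:iso}.
\end{proof}

\begin{example}[The cyclic shift]\label{ex:shift}
For \(\mu=e^{2\pi i/N}\) with \(N\ge3\), the last term of \eqref{eq:iso} vanishes. The
inequality becomes \(\pi/N\le\tan(\pi/N)\). Hence \(2\pi\) cannot be replaced by a larger
constant in \eqref{eq:iso}.
\end{example}

When \(\mu\) is close to \(1\), the first term on the right of \eqref{eq:iso} is too small
to account for the left side. This confines \(\lambda\) to a wedge at each root of unity.
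The opening of the wedge depends neither on the root nor on \(N\).

\begin{lemma}\label{lem:wedge}
There is an absolute constant \(\eta\in(0,1/4]\) with the following property. Let
\(N\ge2\) and \(\omega^q=1\). If \(r\omega e^{i\delta}\in\SU_N\), with \(r\ge0\) and
\(|\delta|\le\pi/(qN)\), then \(1-r\ge\eta|\delta|\).
\end{lemma}

\begin{proof}
Assume \(\delta\ne0\). Put \(\alpha=q|\delta|\le\pi/N\le\pi/2\) and \(t=1-r^q\le q(1-r)\).
The \(q\)th power of the eigenvalue is \(\mu=(1-t)e^{\pm i\alpha}\). It satisfies
\[
 |\Im\mu|\ge(1-t)\frac{2\alpha}\pi,\qquad |1-\mu|\le\alpha+t,\qquad 1-|\mu|^2\le2t .
\]
Suppose \(t\le\eta\alpha\). Dividing \eqref{eq:iso} by \(\sqrt\alpha\) and using
\(N\alpha\le\pi\) gives
\[
 \sqrt{\frac2\pi-\eta}\le\frac{1+\eta}{\sqrt2}+C\sqrt{2\eta}.
\]
Since \(2/\pi>1/2\), this is false for a sufficiently small absolute \(\eta\). For that
\(\eta\) we have \(q(1-r)\ge t>\eta q|\delta|\).
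\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let \(\lambda=re^{i\theta}\in\SU_N\). Dirichlet's approximation theorem gives integers
\(p\) and \(1\le q\le2N\) with \(|q\theta-2\pi p|\le\pi/N\). Apply Lemma~\ref{lem:wedge}
with \(\omega=e^{2\pi ip/q}\) and \(\delta=\theta-2\pi p/q\). We get
\(|\lambda-\omega|\le1-r+|\delta|\le(1+1/\eta)(1-r)\), which is (a).

For (b), take the orthostochastic matrix of order \(n\) from Lemma~\ref{lem:ray} and form
its Kronecker product with \(T(t)\). The product is orthostochastic of order \(2n\le N\).
The eigenvalue \(1-2t\) of \(T(t)\) takes every value in \([0,1]\). So \(\SO_N\) contains the
whole segment from \(0\) to the point given by Lemma~\ref{lem:ray}.

By (b), the part of \(\D\setminus\SO_N\) in the sector over a Farey arc \(J\) of order \(n\)
has area at most \(3|J|^2\). The upper bound in (c) follows from \eqref{eq:farey}.

For the lower bound, let \(\omega\) have exact order \(q\le N\). By
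Lemma~\ref{lem:wedge}, the set
\[
 \{r\omega e^{i\delta}:0<\delta<\pi/(qN),\ 1-\eta\delta<r<1\}
\]
contains no point of \(\SU_N\). Since \(r>1/2\) on it, its area is at least
\(\eta\pi^2/(4q^2N^2)\). Every other root of order at most \(N\) has angular distance at
least \(2\pi/(qN)\) from \(\omega\), so these sets are disjoint. There are \(\varphi(q)\)
roots of exact order \(q\), where \(\varphi\) is Euler's function. Hence
\[
 |\D\setminus\SU_N|\ge\frac{\eta\pi^2}{4N^2}\sum_{q=1}^N\frac{\varphi(q)}{q^2}
 \ge c\,\frac{\log N}{N^2}.
\]
The last step follows by partial summation from
\(\sum_{q\le x}\varphi(q)\sim3x^2/\pi^2\) \cite[Theorem~330]{hw}.
\end{proof}

\begin{corollary}\label{cor:typical}
For each \(\rho>0\) there is a number \(A\) with the following property. For every
\(N\ge6\) and all \(\theta\in[0,2\pi)\) outside a set of measure at most \(\rho\),
\[
 re^{i\theta}\in\SO_N\quad\text{if }0\le r\le1-\frac A{N^2},
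 \qquad
 re^{i\theta}\notin\SU_N\quad\text{if }r>1-\frac1{AN^2}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:large}(b), the first assertion can fail only on Farey arcs of order
\(n\) with \(3|J|>A/N^2\). Since \(|J|\le4\pi/(qn)\), the smaller order \(q\) of an endpoint
of such an arc is at most \(CN/A\). The arcs with a given \(q\) have total length at most
\(8\pi/n\), so all of them together have length at most \(C/A\).

By Theorem~\ref{thm:large}(a), the second assertion can fail only when \(e^{i\theta}\) is
within \(C/(AN^2)\) of a root of order at most \(2N\). There are at most \(4N^2\) such
roots, so these angles also have measure at most \(C/A\).
\end{proof}

\section{The deltoid in order three}\label{sec:three}

In order three we can test unitarity on two rows. Index the rows and columns by
\(0,1,2\), and put \(x_l=B_{1l}B_{2l}\). If \(B\) is unistochastic, orthogonality of the two
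rows makes \(\sqrt{x_0},\sqrt{x_1},\sqrt{x_2}\) the sides of a possibly degenerate
triangle. By Heron's formula,
\[
 Q(B)=(x_0+x_1+x_2)^2-2(x_0^2+x_1^2+x_2^2)
\]
is sixteen times the squared area of this triangle. So \(Q(B)\ge0\), with equality if
\(B\) is orthostochastic.

Conversely, suppose that \(B\) is doubly stochastic and \(Q(B)=0\). Then some choice of
signs gives \(\sum\pm\sqrt{x_l}=0\). So rows \(1\) and \(2\) consist of the squared entries
of two real orthonormal vectors. Complete these vectors to an orthogonal matrix. The
column sums show that its remaining row has the required squares, and \(B\) is
orthostochastic. This criterion is classical \cite{ayp,nakazato}. Our task is to express
it through an eigenvalue.

Let \(\zeta=e^{2\pi i/3}\). The real matrices of order three with all row and column sums
equal to one are exactly those of the form
\begin{equation}\label{eq:fourier}
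 3B_{jl}=1+2\Re(\gamma\zeta^{l-j}+w\zeta^{l+j}),\qquad \gamma,w\in\mathbb C .
\end{equation}
The circulant ones have \(w=0\). The vector \(f=(1,\zeta^{-1},\zeta^{-2})^\top\) satisfies
\(Bf=\gamma f+w\bar f\). So the spectrum of \(B\) consists of \(1\) and two numbers with sum
\(2\Re\gamma\) and product \(|\gamma|^2-|w|^2\).

\begin{lemma}\label{lem:quartic}
For the matrix \eqref{eq:fourier},
\begin{equation}\label{eq:quartic}
 27Q(B)=1-6(|\gamma|^2+|w|^2)-3(|\gamma|^2-|w|^2)^2+8\Re(\gamma^3+w^3).
\end{equation}
Any other pair of rows gives the same value of \(Q\).
\end{lemma}

\begin{proof}
Put \(y=\gamma\zeta^2+w\zeta\) and \(y'=\gamma\zeta+w\zeta^2\). Then
\(3B_{1l}=1+2\Re(y\zeta^l)\) and \(3B_{2l}=1+2\Re(y'\zeta^l)\). Multiplying gives
\[
 9x_l=1+2\Re(y\bar y')+2\Re\big((y+y'+\overline{yy'})\zeta^l\big),
\]
and summing over \(l\) in the definition of \(Q\) gives
\[
 27Q(B)=\big(1+2\Re(y\bar y')\big)^2-4\,|y+y'+\overline{yy'}|^2 .
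\]
Write \(S=|\gamma|^2+|w|^2\) and \(R=\Re(\gamma\bar w)\). We have \(y+y'=-(\gamma+w)\) and
\(yy'=\gamma^2-\gamma w+w^2\). Also
\begin{align*}
 2\Re(y\bar y')&=4R-S, & |y+y'|^2&=S+2R,\\
 (y+y')yy'&=-(\gamma^3+w^3), & |yy'|^2&=S^2-2SR+4R^2-3|\gamma w|^2 .
\end{align*}
On substitution the terms containing \(R\) cancel. What remains is
\(1-6S-3S^2+12|\gamma w|^2+8\Re(\gamma^3+w^3)\), which is \eqref{eq:quartic}. A cyclic
shift of the rows multiplies \(\gamma\) and \(w\) by cube roots of unity, and leaves this
expression unchanged.
\end{proof}

Let \(\Gamma(z)=1-6|z|^2-3|z|^4+8\Re z^3\). For a circulant matrix,
\(27Q(B)=\Gamma(\gamma)=\Gamma(\bar\gamma)\). The orthostochastic circulants of
Section~\ref{sec:circulant} therefore give \(\Gamma(h_3(\phi))=0\). Along a ray,
\[
 \frac d{dr}\Gamma(re^{i\theta})=-12r\,|1-re^{3i\theta}|^2,
\]
so \(\Gamma\) decreases strictly. Since \(h_3\) meets every ray, \(H_3=\{z:\Gamma(z)\ge0\}\).

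\begin{figure}[!htbp]
 \centering
 \begin{tikzpicture}[x=2.2cm,y=2.2cm,font=\small]
  \draw[gray] (0,0) circle[radius=1];
  \draw[dashed] (0:1)--(120:1)--(240:1)--cycle;
  \filldraw[fill=gray!20,thick]
    plot[domain=0:360,samples=181]
    ({(2*cos(\x)+cos(2*\x))/3},{(2*sin(\x)-sin(2*\x))/3});
  \draw[thick] (-1,0)--(-1/3,0);
  \fill (60:1/3) circle[radius=1.6pt];
  \filldraw[fill=white] (60:1/2) circle[radius=1.6pt];
  \node[left] at (-1,0) {\(-1\)};
  \node[right] at (1,0) {\(1\)};
 \end{tikzpicture}
 \caption{The region of Theorem~\ref{thm:three}. The dashed triangle bounds the nonreal
 eigenvalues of doubly stochastic matrices of order three. The two marked points are the
 eigenvalues from the opening example.}
 \label{fig:deltoid}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Real eigenvalues lie in \([-1,1]\), and the matrices \(T(t)\oplus[1]\) realise all of them.
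Let \(\lambda\) be a nonreal eigenvalue of a unistochastic matrix \eqref{eq:fourier}. Then
\(\Re\lambda=\Re\gamma\) and \(|\lambda|^2=|\gamma|^2-|w|^2\). The identity
\(\Re z^3=4(\Re z)^3-3|z|^2\Re z\) gives \(\Re\gamma^3=\Re\lambda^3-3|w|^2\Re\gamma\). So
\eqref{eq:quartic} becomes
\[
 \Gamma(\lambda)=27Q(B)+12(1+2\Re\gamma)|w|^2-8\Re w^3 .
\]
One of the numbers \(w\zeta^{2j}\) has real part at most \(-|w|/2\). For that \(j\), the
inequality \(B_{jj}\ge0\) gives \(1+2\Re\gamma\ge|w|\). Hence
\[
 \Gamma(\lambda)\ge27Q(B)+4|w|^3\ge0,
\]
and \(\lambda\in H_3\).

Now let \(\lambda\in H_3\) be nonreal. For real \(w\ge0\), let \(B(w)\) be the matrix
\eqref{eq:fourier} with \(\gamma=\Re\lambda+i\sqrt{(\Im\lambda)^2+w^2}\). Its eigenvalues
are \(1,\lambda,\bar\lambda\) for every \(w\). The set \(H_3\) is invariant under conjugation
and under multiplication by \(\zeta\). It lies in the half-plane \(\Re z\ge-1/2\), since
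\(2\cos\phi+\cos2\phi\ge-3/2\). So \(B(0)\) is nonnegative, and
\(27Q(B(0))=\Gamma(\lambda)\ge0\).

The family \(B(w)\) is unbounded, so it cannot stay doubly stochastic. Let \(w_0\) be the
first value at which an entry is zero. Compute \(Q(B(w_0))\) from a pair of rows that
includes this entry. One of the \(x_l\) vanishes, and \(Q\) is minus the squared difference
of the other two. Thus \(Q(B(w_0))\le0\). By continuity \(Q(B(w))=0\) for some
\(w\in[0,w_0]\). This matrix is doubly stochastic and hence orthostochastic, so
\(\lambda\in\SO_3\).
\end{proof}

In particular, \(h_3(\pi/3)=e^{i\pi/3}/3\) is a boundary point, as in
Figure~\ref{fig:deltoid}. The orthogonal matrix in the opening example attains the largest
modulus on its ray.

\end{document}
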